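# A product formula for units and the index of a quantum dynamical semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Arveson's theorem that a unital completely positive semigroup on $\mathcal B(H)$ has the same index as its minimal $E_0$-semigroup dilation. The correspondence of units and the equality of covariance functions are both read off from one product formula.

## Introduction

Arveson [3] defined an index $d_*(P)$ for a semigroup $P$ of normal completely positive maps. For unital $P$ he proved that $d_*(P)=d_*(\alpha)$, where $\alpha$ is the minimal dilation constructed by Bhat [5]. We give a new proof of this theorem, with no additional hypotheses.

The main ingredient is a product formula (Theorem 3.3), which holds because the vectors on which it converges form an invariant subspace. It gives the bijection between the units of $\alpha$ and those of $P$ (Corollary 3.4). It also gives both the existence and the value of the covariance function (Theorem 4.1). Sections 1 and 2 contain definitions and known preliminaries, with proofs.

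The shortest earlier route we know is that of Bhat and Mukherjee [7, §2], which builds on [8]. They form a product system as an inductive limit of tensor products, lift units to it, and identify it with the product system of $\alpha$. Continuity of the lifted units is a further matter, since they impose no regularity on units. The argument below needs no tensor products, inductive limits, or compatibility under refinement of partitions, and continuity is the case $t=0$ of the formula.

## 1. Metric operator spaces

Hilbert spaces on which semigroups act are separable and nonzero, and inner products are linear in the first variable. We put $\Omega_a(x)=axa^*$, and $\psi\le\phi$ means that $\phi-\psi$ is completely positive.

**Definition 1.1.** Let $\phi:\mathcal B(K)\to\mathcal B(H_0)$ be normal and completely positive. The space $\mathcal E_\phi$ consists of the operators $a:K\to H_0$ such that $\Omega_a\le k\phi$ for some $k\ge0$. The least such $k$ is denoted $\|a\|_\phi^2$.

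Take any Stinespring representation $\phi(x)=V^*\pi(x)V$, minimal or not, with $\pi$ a unital representation on $H_\pi$. Put
$$\mathcal S_\pi=\{X\in\mathcal B(K,H_\pi): Xx=\pi(x)X\text{ for all }x\in\mathcal B(K)\}.$$
For $X,Y\in\mathcal S_\pi$ the operator $Y^*X$ commutes with $\mathcal B(K)$, so it is a scalar $\langle X,Y\rangle\mathbf 1$. Thus $\mathcal S_\pi$ is a Hilbert space in the operator norm.

**Lemma 1.2.** *One has $\Omega_a\le k\phi$ if and only if $a=V^*X$ for some $X\in\mathcal S_\pi$ with $\|X\|^2\le k$. Hence $\mathcal E_\phi$ is a Hilbert space, and $X\mapsto V^*X$ is a coisometry of $\mathcal S_\pi$ onto $\mathcal E_\phi$.*

*Proof.* Given such an $X$, the operator $D=(k\mathbf 1-XX^*)^{1/2}$ commutes with the range of $\pi$, and $k\phi(x)-axa^*=V^*D\pi(x)DV$.

Conversely, suppose $\Omega_a\le k\phi$. Applying $k\phi-\Omega_a$ to the positive matrix $(x_i^*x_j)$ gives
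$$\Big\|\sum_j x_ja^*\xi_j\Big\|^2\le k\,\Big\|\sum_j\pi(x_j)V\xi_j\Big\|^2 .$$
So $\pi(x)V\xi\mapsto xa^*\xi$ defines an operator $R$ with $\|R\|^2\le k$ on the closed span $[\pi(\mathcal B(K))VH_0]$, which reduces $\pi$. Extend $R$ by zero on the complement. Then $R\pi(x)=xR$ and $RV=a^*$, and we take $X=R^*$.

It follows that $\|\cdot\|_\phi$ is the quotient norm of $\mathcal S_\pi$ modulo the closed subspace $\{X:V^*X=0\}$. This is the last assertion. $\square$

*Remark 1.3.* This is the usual Radon–Nikodym argument, found also in [3]. If $(V,\pi)$ is minimal, then $V^*X=0$ forces $X=0$, because $X^*\pi(x)V=xX^*V$. The coisometry is then unitary, so our inner product on $\mathcal E_\phi$ is the one defined in [3, §1].

## 2. Index and minimal dilations

Let $P=\{P_t:t\ge0\}$ be a unital CP semigroup on $\mathcal B(H_0)$. That is, the $P_t$ form a semigroup of normal unital completely positive maps, $P_0$ is the identity, and each $t\mapsto P_t(x)$ is weakly continuous. We write $\mathcal E_P(t)$ for $\mathcal E_{P_t}$.

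**Definition 2.1** [3]. A *unit* of $P$ is a strongly continuous operator semigroup $S$ on $H_0$, with $S_0=\mathbf 1$, such that $\Omega_{S_t}\le e^{kt}P_t$ for some real $k$ and all $t\ge 0$. The set of units is $\mathcal U_P$.

Let $S,S'\in\mathcal U_P$, and let $\mathcal P$ be a partition of $[0,t]$ into intervals of lengths $h_1,\dots,h_m$. Put
$$f_{\mathcal P}(S,S';t)=\prod_{j=1}^m\langle S_{h_j},S'_{h_j}\rangle_{\mathcal E_P(h_j)} .$$
The *covariance function* $c_P$ is defined by
$$\lim_{\mathcal P}f_{\mathcal P}(S,S';t)=e^{t\,c_P(S,S')},\qquad t>0,\tag{2.2}$$
the partitions being directed by refinement. We do not assume that this limit exists; that will be proved in Theorem 4.1.

An $E_0$-semigroup $\alpha$ on $\mathcal B(H)$ is a unital CP semigroup of $*$-endomorphisms. Its orbits $t\mapsto\alpha_t(x)$ are strongly continuous, since they are weakly continuous and $\|\alpha_t(x)\xi\|^2=\langle\alpha_t(x^*x)\xi,\xi\rangle$. Write
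$$\mathcal E_\alpha(t)=\mathcal S_{\alpha_t}=\{v\in\mathcal B(H):vx=\alpha_t(x)v\text{ for all }x\}.$$
As in [1], $\mathcal U_\alpha$ is the set of strongly continuous semigroups $T$ with $T_0=\mathbf 1$ and $T_t\in\mathcal E_\alpha(t)$. For $T,T'\in\mathcal U_\alpha$ the scalar $(T'_t)^*T_t$ is continuous and multiplicative in $t$, so
$$(T'_t)^*T_t=e^{t\,c_\alpha(T,T')}\mathbf 1\tag{2.3}$$
for a unique number $c_\alpha(T,T')$. Differentiating these positive definite kernels at $t=0$ shows that $c_\alpha$ is conditionally positive definite.

In both cases the *index* $d_*$ is obtained from the pair $(\mathcal U,c)$ by the same rule. Give the finitely supported functions on $\mathcal U$ with sum zero the form
$$\langle f,g\rangle=\sum_{u,u'}f(u)\overline{g(u')}\,c(u,u'),$$
divide out the null vectors, complete, and take the dimension. If $\mathcal U$ is empty, the index is $2^{\aleph_0}$.

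From now on $\alpha$ is a *dilation* of $P$. Thus $H_0=pH$ for a projection $p$ with $\alpha_t(p)\ge p$, and
$$P_t(a)=p\alpha_t(a)p,\qquad a\in\mathcal B(H_0)=p\mathcal B(H)p,\quad t\geq 0 .$$
We also assume that $\alpha$ is *minimal* in the sense of [3]. This means that $q=\mathbf 1$ is the only projection $q\ge p$ such that, for all $t$, one has $\alpha_t(q)\ge q$ and the map $x\mapsto q\alpha_t(x)q$ is multiplicative on $q\mathcal B(H)q$.

**Proposition 2.4.** *The map $C_t:v\mapsto pv$ is a coisometry of $\mathcal E_\alpha(t)$ onto $\mathcal E_P(t)$. For $u\in\mathcal E_\alpha(s)$ and $v\in\mathcal E_\alpha(t)$ one has $uv\in\mathcal E_\alpha(s+t)$ and $C_{s+t}(uv)=C_s(u)C_t(v)$.*

*Proof.* We have $pvp=p\alpha_t(p)v=pv$, so $pv\in\mathcal B(H_0)$. The same identity for $u$ gives $puv=(pu)(pv)$, and $uvx=u\alpha_t(x)v=\alpha_{s+t}(x)uv$.

Now apply Lemma 1.2 to $\phi(x)=p\alpha_t(x)p=P_t(pxp)$, $x\in\mathcal B(H)$, with $\pi=\alpha_t$ and $V$ the inclusion of $H_0$ in $H$. For $a=pap$, the inequality $\Omega_a\le k\phi$ on $\mathcal B(H)$ is equivalent to $\Omega_a\le kP_t$ on $\mathcal B(H_0)$. The first assertion follows. $\square$

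Minimality enters only through the next lemma. It is part of [2, Theorem B] (see also [4, §8.9]), and we include a direct proof.

**Lemma 2.5.** *A closed subspace of $H$ which contains $H_0$ and is invariant under all $\alpha_s(a)$, $s\ge0$, $a\in\mathcal B(H_0)$, is equal to $H$.*

*Proof.* Let $N$ be the von Neumann algebra generated by this self-adjoint family, so that $\alpha_t(N)\subseteq N$. Let $q\in N'$ be the projection onto $[NH_0]$. We must show that $q=\mathbf 1$.

The operators $xay^*$, with $x,y\in N$ and $a\in\mathcal B(H_0)$ of rank one, span a weakly dense subspace of $q\mathcal B(H)q$. Hence $q\mathcal B(H)q\subseteq N$. Therefore $q$ commutes with $\alpha_t(q\mathcal B(H)q)$, and the compression by $q$ is multiplicative.

Next, $\alpha_t(q)$ commutes with each generator $\alpha_s(a)$. For $s\ge t$ this holds because $q$ commutes with $\alpha_{s-t}(a)$. For $s\le t$ it holds because $a=pap$ and $\alpha_s(p)\le\alpha_t(p)\le\alpha_t(q)$. So the range of $\alpha_t(q)$ is $N$-invariant and contains $H_0$, whence $\alpha_t(q)\ge q$. Minimality gives $q=\mathbf 1$. $\square$

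## 3. A product formula for units

For $T\in\mathcal U_\alpha$ put $\theta(T)_t=pT_t$. By Proposition 2.4 and (2.3), this defines a map $\theta:\mathcal U_\alpha\to\mathcal U_P$. In this section we invert it.

Fix a unit $S$ of $P$ satisfying $\Omega_{S_t}\le P_t$ for all $t$, and consider all contractive lifts of $S_t$:
$$L(t)=\{v\in\mathcal E_\alpha(t):\|v\|\le1,\ pv=S_t\}.$$
The set $L(t)$ is weakly closed, and it is nonempty because it contains $C_t^*S_t$. Moreover $L(0)=\{\mathbf 1\}$ and $L(s)L(t)\subseteq L(s+t)$. Taking adjoints in the defining relations, we find that every $v\in L(r)$ satisfies
$$v^*\alpha_s(x)=\alpha_{s-r}(x)v^*\quad(s\ge r),\qquad\qquad v^*\zeta=S_r^*\zeta\quad(\zeta\in H_0).\tag{3.1}$$
Recall that contractions tending weakly to $\mathbf 1$ tend strongly to $\mathbf 1$. In particular, the semigroup $\{S_t^*\}$ is strongly continuous.

**Definition 3.2.** A product $w=v_1\cdots v_m$ with specified factors $v_j\in L(h_j)$ has *length* $\sum_jh_j$ and *mesh* $\max_jh_j$. The empty product $\mathbf 1$ has length and mesh $0$. For $t\ge0$, a *$t$-sequence* is a sequence of such products whose lengths tend to $t$ and whose meshes tend to $0$.

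**Theorem 3.3.** *There is a unit $T$ of $\alpha$, with $T_t\in L(t)$, such that*
$$w_n^*\to T_t^*\quad\text{strongly}$$
*for every $t\ge0$ and every $t$-sequence $(w_n)$.*

*Proof.* Let $K$ be the set of $\xi\in H$ such that $w_n^*\xi$ converges for every $t\ge0$ and every $t$-sequence $(w_n)$. Since all the products are contractions, $K$ is a closed subspace. By (3.1) it contains $H_0$.

We claim that $\alpha_s(a)\xi\in K$ whenever $\xi\in K$, $s\ge0$ and $a\in\mathcal B(H_0)$. Let $(w_n)$ be a $t$-sequence with lengths $t_n$. Write $w_n=y_nz_n$, where $y_n$ is the largest initial block of factors whose length $r_n$ is at most $s$. Then $r_n$ differs from $\min(s,t_n)$ by at most the mesh of $w_n$. So $(y_n)$ is an $r$-sequence for $r=\min(s,t)$, and $y_n^*\xi$ has a limit $\eta$. By (3.1),
$$w_n^*\alpha_s(a)\xi=z_n^*\,\alpha_{s-r_n}(a)\,y_n^*\xi .$$
The vectors $\alpha_{s-r_n}(a)y_n^*\xi$ tend to $\zeta=\alpha_{s-r}(a)\eta$, so it suffices to show that $z_n^*\zeta$ converges.

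- If $t<s$, then $z_n=\mathbf 1$ for large $n$.
- If $t\ge s$, then $\zeta=a\eta$ lies in $H_0$, so $z_n^*\zeta=S_{t_n-r_n}^*\zeta\to S_{t-s}^*\zeta$.

This proves the claim, and Lemma 2.5 gives $K=H$.

Two $t$-sequences can be interlaced to form a third, so the strong limit depends only on $t$. Call it $T_t^*$. Taking $w_n=(v_n)^n$ with $v_n\in L(t/n)$ shows that $T_t\in L(t)$. The termwise product of an $s$-sequence and a $t$-sequence is an $(s+t)$-sequence, so $T_sT_t=T_{s+t}$. Finally, if $h_n\to0$, then the one-factor products $T_{h_n}$ form a $0$-sequence. Hence $T_{h_n}\to T_0=\mathbf 1$ weakly, and therefore strongly. $\square$

**Corollary 3.4.** *The map $\theta:\mathcal U_\alpha\to\mathcal U_P$ is a bijection.*

*Proof.* Rescaling by $e^{-kt}$, $k$ real, permutes each set of units and commutes with $\theta$. Every unit of $P$ can be rescaled so that $\Omega_{S_t}\le P_t$. By Theorem 3.3, $\theta$ is onto.

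If $\theta(T)=\theta(T')$, a common rescaling makes $T$ and $T'$ contractive. Then $T_t=(T_{t/n})^n$ and $T'_t=(T'_{t/n})^n$ are $t$-sequences for the same $S=\theta(T)$. Hence $T_t=T'_t$. $\square$

*Remark 3.5.* Multiplying lifts along a partition is Arveson's idea [3, §3]. He uses the particular lifts $C_h^*S_h$ and proves that their products are coherent under an increasing net of projections, which tends to $\mathbf 1$ by the cocycle criterion of [2]. Uniqueness and continuity then require separate arguments. Here they come for free, because the lifts are arbitrary and the lengths may vary.

The form of Theorem 3.3 recalls Chernoff's formula [9], and the construction of units from differentiable sections by Liebscher and Skeide [10]; it involves no differentiability. For the related lifting of dominated CP semigroups to cocycles, see Bhat [6] and Powers [11, §3].

## 4. The covariance function

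It remains to compute the limit (2.2). We obtain it in a stronger sense than the definition requires.

**Theorem 4.1.** *Let $T,T'\in\mathcal U_\alpha$, and put $S=\theta(T)$, $S'=\theta(T')$. For every $t>0$,*
$$f_{\mathcal P}(S,S';t)\to e^{t\,c_\alpha(T,T')}$$
*as the mesh of $\mathcal P$ tends to $0$. In particular, the limit (2.2) exists and $c_P(S,S')=c_\alpha(T,T')$.*

*Proof.* Rescaling $T'$ multiplies both sides by the same factor, so we may assume that $T'$ is contractive. By Corollary 3.4, $T'$ is then the unit which Theorem 3.3 associates with $S'$. The contractive lifts $v_h=C_h^*S'_h$ satisfy
$$v_h^*T_h=\langle T_h,C_h^*S'_h\rangle\mathbf 1=\langle S_h,S'_h\rangle\mathbf 1 .$$
If $\mathcal P$ has interval lengths $h_1,\dots,h_m$, it follows that
$$f_{\mathcal P}(S,S';t)\,\mathbf 1=v_{h_m}^*\cdots v_{h_1}^*\,T_{h_1}\cdots T_{h_m}=(v_{h_1}\cdots v_{h_m})^*\,T_t .$$
By Theorem 3.3, the right side tends strongly to $(T'_t)^*T_t=e^{t\,c_\alpha(T,T')}\mathbf 1$ along every sequence of partitions with mesh tending to $0$. Refinement does not increase the mesh, so (2.2) follows. $\square$

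**Theorem 4.2** (Arveson [3, Theorem 4.9]). *If $P$ is a unital CP semigroup on $\mathcal B(H_0)$ and $\alpha$ is its minimal $E_0$-semigroup dilation, then*
$$d_*(P)=d_*(\alpha).$$

*Proof.* By Corollary 3.4 and Theorem 4.1, $\theta$ is a bijection of $\mathcal U_\alpha$ onto $\mathcal U_P$ which carries $c_\alpha$ to $c_P$. If these sets are empty, both indices are $2^{\aleph_0}$. Otherwise $c_P$ is conditionally positive definite along with $c_\alpha$, and $\theta$ induces a unitary between the two Hilbert spaces whose dimensions are the indices. $\square$

*Remark 4.3.* In [3] the limit (2.2) is also shown to exist for nonunital CP semigroups. Such semigroups have no dilation in the above sense and play no part in the index theorem, so we have not treated them.
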